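\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qc}{\mathrm{qc}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantum colourings and orthogonal decompositions]{Commuting quantum colourings via orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum chromatic number, semidefinite programming, synchronous correlation}

\begin{abstract}
We give a short, self-contained proof of the theorem of Paulsen, Severini, Stahlke, Todorov and Winter that their hierarchy of chromatic numbers converges to the commuting quantum chromatic number, and that an SDP determines this parameter for graphs of any given size. The proof is a reduced form of an argument of Navascu\'es, Pironio and Ac\'in, and rests on two elementary lemmas about families of vectors. The same lemmas yield the description of synchronous correlations by traces, and a convergent hierarchy that is defined without reference to an algebra.
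\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and simple. For the main theorem, the reader needs only the elementary geometry of Hilbert space and square roots of positive operators.

The quantum chromatic number of \cite{ahks,cmnsw} is the least number of colours with which two entangled players can win the colouring game on a graph $G$. Allowing commuting measurements on a Hilbert space of any dimension leads to the parameter $\chi_{\qc}(G)$ of \cite{pt}. The main theorem of Paulsen, Severini, Stahlke, Todorov and Winter \cite[Theorems 3.10 and 4.2]{psstw} asserts that certain relaxations $\chi^N_{\qc}(G)$ increase to $\chi_{\qc}(G)$, that one level $N$ serves for all graphs on $n$ vertices, and that at this level a semidefinite programme (SDP) decides whether $\chi_{\qc}(G)\le c$. Their proof passes through full group C*-algebras, operator system tensor products, a GNS construction and a dilation theorem quoted from \cite{pt}.

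The shortest earlier route known to us combines such a dilation with the convergence theorem of Navascu\'es, Pironio and Ac\'in \cite[Theorem 8]{npa}; see also \cite[Lecture 8]{wat}. There one bounds the entries of the moment matrices, takes a weak* limit, factorises the resulting infinite matrix, and checks from the moment identities that the projections onto certain spans act as they should. Other approaches use states on C*-algebras \cite[Remark 3.5]{fritz}, a Positivstellensatz \cite{dltw}, or tracial moment matrices \cite{gll,rus}.

In this note we prove the theorem in full, together with the convergence of the underlying correlation sets, by keeping track of one property: \emph{a measurement splits a vector into orthogonal pieces}. This property bounds the vectors, survives passage to a limit, and defines the measurement operators in the limit. We take limits of the vectors themselves, inside $\ell^2$. Hence no limiting functional or infinite matrix occurs, no space is completed, and no operator has to be checked to be well defined or bounded. The dilation is written down using one reflection for each measurement.

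The plan of using compactness and then projecting onto spans is due to \cite{npa}, as is the use of a triangular factorisation. What we offer is a leaner form of that argument, not a new method. The saving is large in comparison with \cite{psstw}, and modest in comparison with \cite{npa}.

Finally, in Section~\ref{s_sync}, which the main theorem does not need, we apply the same lemmas to synchronous correlations. This recovers their description by traces \cite[Theorem 5.5]{psstw} and gives an SDP for $\chi_{\qc}$ whose justification involves neither moment functionals nor a dilation.

\section{Commuting correlations and their relaxations}

In this section we fix notation and show that the relaxations contain the set they are meant to approximate.

Let $n,c\in\bb N$ and $V=\{1,\dots,n\}$. A \emph{POVM} is a family $(E_i)_{i=1}^c$ of positive operators with sum $I$; it is a \emph{PVM} if its members are projections. The set $C_{\qc}(n,c)$ consists of the arrays
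\begin{equation}\label{eq_corr}
p(i,j|v,w)=\ip{E_{v,i}F_{w,j}\eta}{\eta},\qquad v,w\in V,\ \ 1\le i,j\le c,
\end{equation}
where $\eta$ is a unit vector in a Hilbert space $H$, the families $(E_{v,i})_i$ and $(F_{w,j})_j$ are POVM's on $H$, and each $E_{v,i}$ commutes with each $F_{w,j}$.

Let $G$ be a graph on $V$. We call an array $p$ a \emph{$c$-colouring} of $G$ if
\[
p(i,j|v,v)=0\ \text{ for } i\ne j,\qquad p(i,i|v,w)=0\ \text{ for } v\sim w,
\]
and write $\chi_{\qc}(G)$ for the least $c$ such that $C_{\qc}(n,c)$ contains a $c$-colouring. Giving every vertex its own colour shows that $\chi_{\qc}(G)\le n$. By appending zero operators, we obtain a $c$-colouring in $C_{\qc}(n,c)$ for every $c\ge\chi_{\qc}(G)$.

Let $\cl A$ be the universal unital complex $*$-algebra with self-adjoint generators $e_{v,i}$, $f_{w,j}$ such that each $e_{v,i}$ commutes with each $f_{w,j}$, and each of the $2n$ tuples $(e_{v,i})_i$, $(f_{w,j})_j$ consists of mutually orthogonal idempotents with sum $1$. We call these tuples \emph{measurements}. This is the algebra used in \cite{psstw}, namely the group algebra of $\bb Z_c^{*n}\times\bb Z_c^{*n}$. Let $\Gamma_N\subseteq\cl A$ be the finite set of products of at most $N$ generators, with $\Gamma_0=\{1\}$, and let $\Gamma=\bigcup_N\Gamma_N$.

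For $N\ge1$, let $S_N$ be the set of linear functionals $s$ on $\cl A$ such that $s(1)=1$ and $s(q^*q)\ge0$ for all $q\in\operatorname{span}\Gamma_N$. Following \cite{psstw}, set
\[
C^N(n,c)=\big\{(s(e_{v,i}f_{w,j}))_{v,i,w,j}: s\in S_N\big\},
\]
and let $\chi^N_{\qc}(G)$ be the least $c$ such that $C^N(n,c)$ contains a $c$-colouring of $G$.

The next lemma amounts to a standard form of Naimark's dilation; compare \cite[Theorem 2.9]{pt} and the explicit construction in \cite[Lemma B.1]{bz}.

\begin{lemma}\label{l_dil}
For every $N$, we have $C_{\qc}(n,c)\subseteq C^{N+1}(n,c)\subseteq C^N(n,c)$.
\end{lemma}

\begin{proof}
The second inclusion is clear. For the first, it suffices to replace the POVM's in \eqref{eq_corr} by PVM's. These define a $*$-representation of $\cl A$, whose vector functional lies in every $S_N$.

Let $K$ have orthonormal basis $d_0,\dots,d_c$, and fix a PVM $(Q_i)_{i=1}^c$ on $K$ with $Q_id_i=d_i$. Given a POVM $(E_i)$ on $H$, define $T:H\to H\otimes K$ by
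\[
Th=h\otimes d_0-\sum_{i=1}^cE_i^{1/2}h\otimes d_i.
\]
Since $T^*T=2I$, the operator $U=I-TT^*$ is a self-adjoint unitary, and $U(h\otimes d_0)=\sum_iE_i^{1/2}h\otimes d_i$. Thus the operators $U(I\otimes Q_i)U$ form a PVM. As operator matrices, they have $(0,0)$-entries $E_i$, and all their entries are polynomials in the $E_k^{1/2}$.

Apply this to every POVM in \eqref{eq_corr}. On $H\otimes K\otimes K$, let the dilations of the $E$'s use the first copy of $K$ and those of the $F$'s the second. The two families commute because their entries do, and the vector $\eta\otimes d_0\otimes d_0$ reproduces $p$.
\end{proof}

\section{Convergence of the hierarchy}

In this section we prove two lemmas about vectors and deduce the convergence theorems from them.

Let $t_1,\dots,t_c$ be maps of a set $W$ into itself. We say that vectors $x_\gamma$ \emph{split along $(t_i)$} on a subset $W_0\subseteq W$ if
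\begin{equation}\label{eq_split}
x_\gamma=\sum_{i=1}^cx_{t_i\gamma}
\quad\text{and}\quad
x_{t_i\gamma}\perp x_{t_j\delta}
\qquad(\gamma,\delta\in W_0,\ i\ne j).
\end{equation}
In that case $\|x_{t_i\gamma}\|\le\|x_\gamma\|$ for $\gamma\in W_0$, by Pythagoras' theorem.

\begin{lemma}\label{l_pvm}
If $(x_\gamma)_{\gamma\in W}$ splits along $(t_i)$ on $W$, then its closed span $H$ carries a PVM $(P_i)$ with $P_ix_\gamma=x_{t_i\gamma}$ for all $i$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $P_i$ be the projection onto $H_i=\overline{\operatorname{span}}\{x_{t_i\gamma}:\gamma\in W\}$. By \eqref{eq_split}, $H=H_1\oplus\dots\oplus H_c$, and the component of $x_\gamma$ in $H_i$ is $x_{t_i\gamma}$.
\end{proof}

\begin{lemma}\label{l_comp}
Let $W$ be countable and, for each $N$, let $(x^N_\gamma)_{\gamma\in W}$ be vectors of norm at most $1$ in some Hilbert space. After replacing each family by an isometric copy in $\ell^2$, there is a subsequence along which $x^N_\gamma$ converges in norm for every $\gamma$.
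\end{lemma}

\begin{proof}
Enumerate $W$. By the Gram--Schmidt process, each family has a copy whose $k$th vector lies in the closed unit ball $B_k$ of $\bb C^k\subseteq\ell^2$. The product $\prod_kB_k$ is compact and metrisable.
\end{proof}

Let $s\in S_N$. The finite matrix $(s(\delta^*\gamma))_{\gamma,\delta\in\Gamma_N}$ is positive semidefinite, so there are vectors $x_\gamma$, $\gamma\in\Gamma_N$, with
\begin{equation}\label{eq_gram}
\ip{x_\gamma}{x_\delta}=s(\delta^*\gamma).
\end{equation}
Every linear relation among the elements of $\Gamma_N$ holds among these vectors, since $\|\sum\lambda_\gamma x_\gamma\|^2=s(q^*q)$ for $q=\sum\lambda_\gamma\gamma$. A measurement $(g_i)$ satisfies $\gamma=\sum_ig_i\gamma$ and $(g_j\delta)^*(g_i\gamma)=0$ for $i\ne j$. Hence the vectors split on $\Gamma_{N-1}$ along the maps $\gamma\mapsto g_i\gamma$. In particular,
\begin{equation}\label{eq_bound}
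\|x_\gamma\|\le\|x_1\|=1,\qquad\gamma\in\Gamma_N.
\end{equation}

\begin{theorem}\label{th_lim}
If $p_N\in C^N(n,c)$ for every $N$, then a subsequence of $(p_N)$ converges to an element of $C_{\qc}(n,c)$. Consequently, $\bigcap_NC^N(n,c)=C_{\qc}(n,c)$.
\end{theorem}

\begin{proof}
Let $s_N\in S_N$ represent $p_N$, take vectors $x^N_\gamma$ for $s_N$ as in \eqref{eq_gram}, and put $x^N_\gamma=0$ for $\gamma\in\Gamma\setminus\Gamma_N$. By \eqref{eq_bound} and Lemma~\ref{l_comp}, we may assume that, along a subsequence, $x^N_\gamma\to x_\gamma$ for all $\gamma\in\Gamma$. Each instance of \eqref{eq_split} holds for all large $N$, so the limits split on $\Gamma$ along every measurement. Lemma~\ref{l_pvm} gives PVM's on their closed span with
\[
E_{v,i}x_\gamma=x_{e_{v,i}\gamma},\qquad F_{w,j}x_\gamma=x_{f_{w,j}\gamma}.
\]
The two families commute because $e_{v,i}f_{w,j}=f_{w,j}e_{v,i}$. The vector $x_1$ has norm one and, along the subsequence,
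\[
\ip{E_{v,i}F_{w,j}x_1}{x_1}=\lim\ip{x^N_{e_{v,i}f_{w,j}}}{x^N_1}=\lim p_N(i,j|v,w).
\]
The last assertion follows by taking a constant sequence and using Lemma~\ref{l_dil}.
\end{proof}

\begin{theorem}\label{th_chi}
For every graph $G$ and every $N$, we have $\chi^N_{\qc}(G)\le\chi^{N+1}_{\qc}(G)\le\chi_{\qc}(G)$. For every $n$ there is an $N$ such that $\chi^N_{\qc}(G)=\chi_{\qc}(G)$ for all graphs on at most $n$ vertices. In particular, $\chi^N_{\qc}(G)\to\chi_{\qc}(G)$.
\end{theorem}

\begin{proof}
The inequalities follow from Lemma~\ref{l_dil}. Let $G$ have $m\le n$ vertices and let $c<\chi_{\qc}(G)$. A limit of $c$-colourings is a $c$-colouring. By Theorem~\ref{th_lim}, therefore, some $C^N(m,c)$ contains no $c$-colouring of $G$, and then neither does any later one. There are only finitely many such pairs $(G,c)$, so one $N$ serves for all of them.
\end{proof}

We denote the least such $N$ by $N_n$.

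\section{The SDP}

In this section we complete the proof of the main theorem, including the refinement in \cite[Theorem 4.4]{psstw}. For a graph $G$ on $V$, set
\[
L_{G,c}(p)=\sum_{v,\ i\ne j}p(i,j|v,v)+\sum_{v\sim w,\ i}p(i,i|v,w).
\]

\begin{prop}\label{p_sdp}
The set $C^N(n,c)$ is compact, and minimising $L_{G,c}$ over it is an SDP whose feasible region depends only on $n$, $c$ and $N$.
\end{prop}

\begin{proof}
As $s$ ranges over the linear functionals with $s(1)=1$, the matrices $(s(\delta^*\gamma))_{\gamma,\delta\in\Gamma_N}$ form an affine subspace. Its positive semidefinite members are precisely those arising from $S_N$. They form a closed set, which is bounded by \eqref{eq_bound}. We obtain $C^N(n,c)$ from this set by retaining the entries with $\delta=e_{v,i}$ and $\gamma=f_{w,j}$. These entries are real, because $e_{v,i}$ and $f_{w,j}$ commute, and $L_{G,c}$ is a sum of some of them.
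\end{proof}

\begin{theorem}\label{th_sdp}
For every $n$ there is an $\epsilon_n>0$ with the following property. If $G$ is a graph on $n$ vertices, $c\in\bb N$ and $N\ge\max\{N_n,2\}$, then the following are equivalent:
\begin{itemize}
\item[(i)] $\chi_{\qc}(G)\le c$;
\item[(ii)] $\min\{L_{G,c}(p):p\in C^N(n,c)\}=0$;
\item[(iii)] $\min\{L_{G,c}(p):p\in C^N(n,c)\}<\epsilon_n$.
\end{itemize}
Thus the SDP of Proposition~\ref{p_sdp} decides whether $\chi_{\qc}(G)\le c$.
\end{theorem}

\begin{proof}
Each $q=e_{v,i}f_{w,j}$ lies in $\Gamma_2$ and equals $q^*q$, so the arrays in $C^N(n,c)$ have non-negative entries. Hence $L_{G,c}\ge0$ on this set, with equality exactly at the $c$-colourings. If (i) holds, then Lemma~\ref{l_dil} supplies a $c$-colouring, which gives (ii) and hence (iii).

Put $M=\max\{N_n,2\}$. If $c<\chi_{\qc}(G)=\chi^M_{\qc}(G)$, then the compact set $C^M(n,c)$ contains no $c$-colouring, so the minimum of $L_{G,c}$ over it is positive. Let $\epsilon_n$ be the least of these minima over the finitely many such pairs $(G,c)$, or $1$ if there are none. Since $C^N(n,c)\subseteq C^M(n,c)$, (iii) implies (i).
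\end{proof}

\begin{remark}
The growth of $N_n$ was left open in \cite[Remark 3.11]{psstw}. Later results show that no computable function bounds it, so the appeal to compactness cannot be replaced by an effective estimate. Indeed, it is undecidable whether a synchronous game has a perfect commuting strategy \cite{slof,mny}, and Harris \cite{har} constructs from such a game a graph $G$ with $\chi_{\qc}(G)\le3$ exactly when such a strategy exists. A computable bound on $N_n$ would reduce this question to an SDP with computable algebraic coefficients, which Tarski's procedure decides.
\end{remark}

\section{Synchronous correlations and a one-player SDP}\label{s_sync}

In this section we index the vectors by strings in a single alphabet, with one player acting at each end of a string.

An array $p$ is \emph{synchronous} if $p(i,j|v,v)=0$ whenever $i\ne j$. For letters $a=(v,i)$ and $b=(w,j)$ in $V\times\{1,\dots,c\}$, write $p(a,b)=p(i,j|v,w)$. Let $W$ be the set of strings of letters, including the empty string $\emptyset$, and let $W_N$ consist of the strings of length at most $N$. For $\alpha=a_1\cdots a_k$, put $E_\alpha=E_{a_1}\cdots E_{a_k}$, and similarly for other families.

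Let $D^N(n,c)$ be the set of arrays $(\ip{x_b}{x_a})_{a,b}$, where $(x_\alpha)_{\alpha\in W_N}$ is a family of vectors with $\|x_\emptyset\|=1$ that, for every $v$, splits on $W_{N-1}$ along both
\begin{equation}\label{eq_two}
\alpha\mapsto(v,i)\alpha\qquad\text{and}\qquad\alpha\mapsto\alpha(v,i).
\end{equation}
These requirements are linear equations in the Gram matrix, with coefficients $0$ and $\pm1$. The closest earlier hierarchies are those of \cite{gll,rus}. They impose cyclic identities on a moment matrix and rely on the tracial description of synchronous correlations, which here is not needed as an input.

The identity $E_a\eta=F_a\eta$ and the trace computation below come from \cite[Theorem 5.5]{psstw}. That synchronous measurements may be taken projective without a dilation goes back, in finite dimensions, to \cite{cmnsw}.

\begin{lemma}\label{l_sync}
Suppose that the array $p$ in \eqref{eq_corr} is synchronous, and put $x_\alpha=E_\alpha\eta$.
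\begin{itemize}
\item[(i)] We have $E_ax_\alpha=x_{a\alpha}$ and $F_ax_\alpha=x_{\alpha a}$. In particular, $E_a\eta=F_a\eta$.
\item[(ii)] Both families of POVM's restrict to PVM's on $H_0=\overline{\operatorname{span}}\{x_\alpha\}$.
\item[(iii)] We have $p\in D^N(n,c)$ for every $N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\ne j$, the positive operator $E_{v,i}F_{v,j}$ has expectation zero in $\eta$, and so annihilates $\eta$. Summing over either index gives
\[
E_{v,i}\eta=E_{v,i}F_{v,i}\eta=F_{v,i}\eta.
\]
Part (i) follows by commutativity. By induction, $x_\alpha=F_{\bar\alpha}\eta$, where $\bar\alpha$ is $\alpha$ reversed. For $i\ne j$ we therefore have
\[
E_{v,i}E_{v,j}x_\alpha=F_{\bar\alpha}E_{v,i}F_{v,j}\eta=0,\qquad
F_{v,i}F_{v,j}x_\alpha=E_\alpha F_{v,i}E_{v,j}\eta=0.
\]
The subspace $H_0$ is invariant by (i), and a POVM whose distinct members have zero product is a PVM. This proves (ii). By (i) and (ii), the vectors split along the maps \eqref{eq_two}, and $p(a,b)=\ip{x_b}{x_a}$.
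\end{proof}

\begin{theorem}\label{th_sync}
If $p_N\in D^N(n,c)$ for every $N$, then a subsequence of $(p_N)$ converges to a synchronous element of $C_{\qc}(n,c)$. Moreover, the following are equivalent for an array $p$:
\begin{itemize}
\item[(i)] $p$ is a synchronous element of $C_{\qc}(n,c)$;
\item[(ii)] $p(a,b)=\tau(P_aP_b)$ for some PVM's $(P_{v,i})_i$ in a unital C*-algebra with a tracial state $\tau$;
\item[(iii)] $p\in D^N(n,c)$ for every $N$.
\end{itemize}
\end{theorem}

\begin{proof}
The vectors representing $p_N$ have norm at most $1$ by Pythagoras' theorem; extend each family to $W$ by zero. Lemma~\ref{l_comp} gives a limit family $(x_\alpha)$ that splits on $W$ along the maps \eqref{eq_two}. Lemma~\ref{l_pvm} then gives PVM's with $E_ax_\alpha=x_{a\alpha}$ and $F_bx_\alpha=x_{\alpha b}$, which evidently commute. The array $\ip{E_aF_bx_\emptyset}{x_\emptyset}=\ip{x_b}{x_a}$ is the limit of the subsequence, and it is synchronous by \eqref{eq_split}. This proves the first assertion, and also (iii)$\Rightarrow$(i).

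(i)$\Rightarrow$(ii). In Lemma~\ref{l_sync}, let $P_a=E_a|_{H_0}$, and let $\tau$ be the vector state of $\eta$ on the C*-algebra that these projections generate. Then $\tau(P_aP_b)=p(a,b)$, and $\tau$ is tracial because
\[
\tau(P_aP_\alpha)=\ip{x_\alpha}{E_a\eta}=\ip{x_\alpha}{F_a\eta}=\ip{x_{\alpha a}}{\eta}=\tau(P_\alpha P_a).
\]

(ii)$\Rightarrow$(iii). Choose vectors $x_\alpha$, $\alpha\in W_N$, with $\ip{x_\alpha}{x_\beta}=\tau(P_\beta^*P_\alpha)$. Both sum conditions follow from $\sum_iP_{v,i}=1$. For $i\ne j$, the required orthogonality relations read
\[
\tau(P_\beta^*P_{v,j}P_{v,i}P_\alpha)=0,\qquad\tau(P_{v,j}P_\beta^*P_\alpha P_{v,i})=0.
\]
They follow from the orthogonality of $P_{v,i}$ and $P_{v,j}$ and the trace property.
\end{proof}

\begin{corollary}
For every $n$ there is an $N$ such that, for all graphs $G$ on $n$ vertices and all $c$, we have $\chi_{\qc}(G)\le c$ if and only if $D^N(n,c)$ contains a $c$-colouring of $G$. The latter is a semidefinite feasibility problem with integer coefficients.
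\end{corollary}

\begin{proof}
If $\chi_{\qc}(G)\le c$, then Lemma~\ref{l_sync}(iii) gives a $c$-colouring in every $D^N(n,c)$. These sets decrease with $N$. By the first assertion of Theorem~\ref{th_sync}, each of the finitely many pairs $(G,c)$ with $c<\chi_{\qc}(G)$ is excluded from some level onwards.
\end{proof}

\end{document}
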